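\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pt}{\partial}
\newcommand{\ep}{\epsilon}
\begin{document}

\title{The Stress-Energy Tensor and Interior Curvature of an
Evaporating Charged Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the evaporating, asymptotically flat
Reissner-Nordstr\"om black hole in the Polyakov model for weak
back-reaction, with proven error bounds and with no near-horizon or
adiabatic assumption. The solution is followed until the entropy above
extremality, per matter field, is only a power of the logarithm of the
charge. The energy density seen by an affine null observer stays small
on the outer apparent horizon. On the inner apparent horizon it is
$-(12/N\hbar)(1-r_-^4/r_+^4)$ at leading order, however large the black
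hole. Behind this horizon the curvature grows exponentially, with an
exponent that we find in closed form. It passes the semiclassical cutoff
when only a vanishing fraction of the excess mass has been radiated.
\end{abstract}

\maketitle

\section{Introduction}

A black hole that cannot shed its charge decays toward an extremal state
of finite area, so one might hope to follow the entire decay without
meeting strong curvature. Strominger and Trivedi \cite{st} studied this
process adiabatically in a spherically reduced model with $N$ conformal
fields, and Lowe and O'Loughlin \cite{lo} studied it numerically.
Jacobson \cite{jacobson} then argued, on a prescribed background, that
the partners of the Hawking quanta accumulate inside the black hole and
spoil the semiclassical approximation.

Diba and Lowe \cite{dl1} tested this argument in the soluble
near-horizon model of Fabbri, Navarro, and Navarro-Salas \cite{fnn}.
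They plotted the stress-energy of an affine null observer along both
apparent horizons and saw no accumulation. They concluded that the decay
is smooth until the thermal description fails \cite{preskill}. A
numerical study of the asymptotically flat model, with back-reaction of
order one, led them to the same conclusion \cite{dl2}.

Later work suggests a less quiet interior. Zilberman, Levi, and Ori
\cite{zlo} showed that constant fluxes near an inner horizon make the
radius drift steadily. An analytic approximation to the resulting
interior, due to Ori and Zilberman, is tested numerically with prescribed
sources in \cite{arad}. It has been conjectured that the inner horizon
expands and removes the trapped region well within the Hawking time
\cite{bbcg}. Self-consistent simulations find an anti-trapped region
\cite{bfk,bhs}. For the charged black hole they reach radii of about four
Planck lengths, and leave open whether the lifetime is quadratic or cubic
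in the radius \cite{bhs}. The recent analytic treatments \cite{cdlv,als}
find exponential amplification of the outgoing flux and explain the
anti-trapped region, but they compute the stress-energy on fixed
backgrounds.

In this paper we solve the coupled nonlinear problem for large black
holes, with error bounds that hold over the evaporation time and
uniformly near extremality. Several ingredients are known: the fluxes on
a static background \cite{dfu,cdlv}, adiabatic derivations of the mass
loss \cite{st,massar}, the form of the drift \cite{zlo,arad}, and the
growth of curvature where two null streams cross \cite{pi}. Our division
into redshift and blueshift regions follows classical work
\cite{dafermos}. What we add is a proof that the self-consistent solution
exists and behaves in this way, together with the value of the energy
density on the moving inner horizon and the size of the curvature behind
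it.

We use the model of \cite{st,lo,dl2,bhs}, in which the $N$ fields couple
to the two-dimensional part of the physical metric
\be
ds^2=-e^{2\rho}\,du\,dv+r^2d\Omega^2 .
\ee
We set $G=1$ and take the charge $Q$ as the unit of length. The strength
of the back-reaction is $\alpha=N\hbar/24\pi$, the small parameter of
\cite{dl1}. With subscripts on scalars and on $\rho$ denoting
derivatives, the equations of motion are
\be\label{eom}
\left(\tfrac12r^2+2\alpha\rho\right)_{uv}=-\tfrac14e^{2\rho}(1-r^{-2}),
\qquad r_{uv}+r\rho_{uv}=-\tfrac14e^{2\rho}r^{-3}.
\ee
They propagate the constraint
\be\label{con}
\pt_u\left(e^{-2\rho}r_u\right)=-e^{-2\rho}\,T_{uu}/r,\qquad
T_{uu}=2\alpha\left(\rho_{uu}-\rho_u^2-t_-(u)\right),
\ee
and its counterpart with $v$ and $t_+(v)$. The four-dimensional
stress-energy is $T_{ab}/4\pi r^2$. An in-falling affine null observer
with unit energy far from the black hole has tangent
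$-\nabla v=2e^{-2\rho}\pt_u$, and measures
\be\label{obs}
\tilde T=\frac{e^{-4\rho}\,T_{uu}}{\pi r^2}.
\ee

The classical black hole is described by $F(r,M)=1-2M/r+1/r^2$, with
zeros $r_\pm$ obeying $r_+r_-=1$. A prime denotes $\pt_r$ at fixed mass.
We write
\be
\kappa_\pm=\frac{r_+-r_-}{2r_\pm^2},\qquad \delta=r_+-1,\qquad
\gamma=1-\frac{\kappa_+^2}{\kappa_-^2}=1-\frac{r_-^4}{r_+^4},\qquad
b=\tfrac14FF''-\tfrac18F'^2 ,
\ee
so that $b'=FF'''/4$ and $b(r_\pm)=-\kappa_\pm^2/2$. These quantities are
evaluated on a reference mass $M(v)$, defined by
\be\label{hawking}
\dot M=-\tfrac12\alpha\kappa_+^2,\qquad M(0)=M_0,
\ee
or equivalently by $\dot r_+=-\alpha\kappa_+/2r_+$. That the solution
follows $M(v)$ is part of what must be proved. Let
\be
L=\log(1/\alpha),\qquad \ep=\alpha L,\qquad \theta=\ep/\delta .
\ee
We fix any $\bar M>1$, take $M_0\le\bar M$ with
$\delta_0=\delta(0)\ge2\alpha L^3$, and evolve until the time $V$ at which
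$\delta=\alpha L^3$. Thus $\theta\le L^{-2}$ throughout. At $v=V$ the
entropy above extremality is about $NL^3/12$.

Data are given on two null rays. The first is $v=0$, just after the
shock that excites or forms the black hole. On it we set $u=-r$, with
$1+\delta_0/2\le r\le r_\infty$ and $r_\infty\ge1/\alpha$. We require
$r_v=0$ at $r=r_+(0)$, and allow any smooth outgoing flux
$p=T_{uu}/r_u^2$ with
\be\label{data}
|p|\le\frac{B\alpha}{r(r-1)} .
\ee
This includes $p=0$, which is the condition of \cite{dl1} and also
describes the collapse of a charged shell \cite{bhs}. It includes the
vacuum polarization of the extremal background,
$p=-4\alpha/[r^2(r-1)]$, as well. On the outgoing ray through $r_\infty$
we take $\rho$ constant and $r=r_\infty+v/2$. Then $T_{vv}=0$ there and
$t_+=0$, so the incoming modes are in the vacuum.

The positive constants $C$, $c$, $K$ and those implied by $O(\cdot)$ depend
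only on $\bar M$ and $B$. In particular they are independent of
$\delta_0$ and $r_\infty$. We write $g\asymp h$ for $ch\le g\le Ch$, and
set $v_*=KL/\delta_0$ with $K$ large.

We will prove the following for all $\alpha$ below a threshold that
depends only on $\bar M$ and $B$. A unique smooth solution exists on the
whole null rectangle spanned by the data, for $0\le v\le V$. For
$2v_*\le v\le V$ each ingoing ray meets exactly two apparent horizons. On
the outer one
\be\label{resA}
r=r_+(v)+O(\ep),\qquad
\tilde T=\frac{3\alpha}{4\pi r_+^4}\,
\frac{r_+-3r_-+O(\theta)}{r_+-r_-},
\ee
and on the inner one
\be\label{resB}
r=r_-(v)+O(\ep L),\qquad
\tilde T=-\frac{12}{N\hbar}\left(1-\frac{r_-^4}{r_+^4}\right)
\left[1+O(\theta)\right].
\ee
Finally, consider the outgoing ray that first reaches $r=1$ at a time
$s\ge v_*$. For $s+3L/\kappa_-(s)\le v\le V$ its spheres are
anti-trapped, and
\be\label{resC}
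r^2=r_-(s)^2+{\cal A}+O(\ep L),\qquad
\log R=\frac{\cal A}{\alpha}+O(L^2),\qquad
{\cal A}=\frac{r_+(s)^6-r_+(v)^6}{3}.
\ee
Here $R$ is the two-dimensional Ricci scalar, which is twice the sectional
curvature of the radial plane in four dimensions.

\section{Solutions}

We first put the equations in a convenient form. Define a local mass $m$
and functions $f$, $\lambda$, $w$ by
\be
f=-4e^{-2\rho}r_ur_v=F(r,m),\qquad \lambda=-2e^{-2\rho}r_u,\qquad
w=\sqrt{1-2\alpha/r^2},
\ee
so that $f=2\lambda r_v$. Solving (\ref{eom}) for the mixed derivatives
gives
\be\label{curv}
R=8e^{-2\rho}\rho_{uv}=\frac{2(1-f-2r^{-2})}{w^2r^2}
=-\frac{F''(r,m)}{w^2},\qquad
\Box r=-4e^{-2\rho}r_{uv}=F'(r,m)+\frac{\alpha R}{r}.
\ee
Differentiating $f$ and using the constraints gives
\be\label{mv}
m_v=-2e^{-2\rho}r_uT_{vv}-\tfrac12\alpha Rr_v ,
\ee
and the same with $u$ and $v$ exchanged. Inserting these in the
conservation law $\pt_vT_{uu}=\frac14\alpha e^{2\rho}R_u$ and its
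counterpart, we find
\be\label{cons}
\pt_v(wT_{uu})=\tfrac14\alpha e^{2\rho}Hr_u,\qquad
\pt_u(wT_{vv})=\tfrac14\alpha e^{2\rho}Hr_v .
\ee
Here $H=w(R'-\frac12\alpha R\,\pt_mR)$, with $R$ regarded as a function of
$r$ and $m$. It is affine in $m$, and $H=-F'''(r,m)+O(\alpha r^{-6})$ for
bounded $m$ and $r\ge c$.

The terms in (\ref{eom}) quadratic in first derivatives can be removed by
a field redefinition of the kind used in \cite{dabc}. Let
\be
X=\int_1^r wr\,dr,\qquad Y=\rho+\int_1^r\frac{dr}{(1+w)r}.
\ee
For $c\le r\le C$ we have $2X=r^2-1+O(\alpha)$ and
$e^{2Y}=re^{2\rho}[1+O(\alpha)]$. The equations of motion become
\be\label{XY}
X_{uv}=-\frac{e^{2\rho}}{4r^2}\left(\frac{r^2-2}{w}+w\right),\qquad
Y_{uv}=\frac{e^{2\rho}}{4(1+w)r^4}\left(\frac{r^2-2}{w}-1\right).
\ee
Each right hand side is $e^{2Y}$ times a smooth function of $X$ and
$\alpha$. Picard iteration therefore gives a unique local smooth solution
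of the characteristic problem. It can be continued as long as $r$ stays in
a compact subset of $(\sqrt{2\alpha},\infty)$ and $\rho$ is bounded above,
since (\ref{XY}) then bounds $X$, $Y$ and all their derivatives by
integration.

We also have $X_v+2\alpha Y_v=(\frac12r^2+2\alpha\rho)_v$, where the
quantity in parentheses is essentially the generalized entropy of
\cite{fpst}. With $t_+=0$, the $v$ constraint reads
\be\label{vcon}
\pt_v\left[e^{-2Y}(X_v+2\alpha Y_v)\right]=\alpha Y_v\,\pt_ve^{-2Y}.
\ee

Where $\lambda>0$ we may use $r$ as the coordinate along ingoing rays.
With $\pt_r$ taken at fixed $v$, equations (\ref{con}) and
(\ref{curv})--(\ref{cons}) give
\be\label{radial}
\pt_r\log\lambda=-\frac pr,\qquad
\pt_rm=\frac{fp-\alpha R}{2},\qquad
\pt_r\rho_v=-\frac{R}{4\lambda},\qquad
\pt_r(wT_{vv})=-\frac{\alpha Hf}{4\lambda^2}.
\ee
On the distant outgoing ray $\lambda=f$ and $\rho_v=T_{vv}=0$. On $v=0$
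the first two equations determine $m$, $\lambda$ and hence $\rho$ from
$p$. The flux itself evolves along outgoing rays by
\be\label{transport}
{\cal D}(wp)=-\tfrac12\alpha H,\qquad {\cal D}=\lambda\,\pt_v+\Box r ,
\ee
where $\pt_v$ is always at fixed $u$. On a function $g(r,v)$ we have
${\cal D}g=\frac12f\pt_rg+\lambda\dot g+(\Box r)g$, where the dot is the
$v$ derivative at fixed $r$. Since ${\cal D}$ is a linear first order
operator along each ray, a bound $|g|\le h$ is preserved as long as
$|{\cal D}g|\le{\cal D}h$.

From (\ref{hawking}) we will use
\be\label{slow}
\kappa_\pm\asymp\gamma\asymp\delta,\qquad
-\dot\delta=\tfrac12\alpha\delta\,[1+O(\delta)]\asymp\alpha\delta,\qquad
\int_0^V\alpha\delta\,dv\le C,\qquad
\frac c\alpha\le V\le\frac{CL}{\alpha}.
\ee

\section{The Outer Horizon}

By the outer region we mean the part of each ingoing ray that runs from
the distant boundary until it first reaches $r=1$ or leaves the rectangle.
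In it $y=r-r_-(v)$ obeys $y\ge c\delta$ and $|r-r_+|\le Cy$. Let
$r_2=4\bar M+4$. We argue by continuity in $v$. Suppose that up to some
time the solution exists in the outer region and obeys
\be\label{boot}
\tfrac12\le\lambda\le2,\qquad
|m-M|\le\eta y^2\quad(r\le r_2),\qquad
\tfrac12\le m\le\bar M+1\quad(r\ge r_2),
\ee
where $\eta$ is a small constant. We will show that these inequalities are
then strict. They are strict at $v=0$, because (\ref{data}) and
(\ref{radial}), which is linear in $m$, give
$|m-M_0|\le C\alpha\min(1,|r-r_+|)$ and $\lambda=1+O(\ep)$.

For small $\eta$, (\ref{boot}) implies $f\le-c\delta^2$ when
$1\le r\le1+\frac34\delta$. The innermost outgoing ray thus falls to $r=1$
at a time $v_1\le C/\delta_0$, during which $\delta$ changes by a fraction
$O(\alpha/\delta_0)$. Hence the curve $r=r_+(v)$ stays in the outer
region. Outgoing rays can leave this region through $r=1$ but cannot enter
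it there. For $r\ge r_2$ we have $\frac18\le r_v\le1$ and $\Box r>0$. In
particular, an outgoing ray traced backward from $1\le r\le r_2$ stays in
that interval until it reaches $v=0$.

We begin with the flux. The function $\Lambda=r/y$ obeys
\be
\tfrac12F\Lambda'+F'\Lambda=\frac{(2r_++r_-)r-3}{2r^2y}\ge\frac1{2r^2}
\qquad(r\ge1),
\ee
since $r_++r_-\ge2$. For $r\le r_2$ we have $f-F=O(\eta y^2)$,
$\Box r-F'=O(\eta y^2+\alpha)$ and $\dot\Lambda=O(\alpha/\delta)$. Thus,
for small $\eta$ and $\alpha$,
\be\label{barrier}
{\cal D}\Lambda\ge\frac1{2r^2}-C\left(\eta+\frac\alpha\delta\right)\ge c .
\ee
Comparison with (\ref{transport}) gives $|p|\le C\alpha/y$ for $r\le r_2$.

For $r\ge r_2$, $|wp|$ can grow along a ray by at most
$C\alpha\int r^{-4}dr$, so $|p|\le C\alpha$. A ray found at
$r\ge2(V+r_2)$ began at a radius of at least $r/2$, so there
$|p|\le C\alpha/r^2$. Together these bounds give $\int|p|\,dr/r\le C\ep$
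on every ingoing ray. Also $|fp|\le C\alpha$, since $|f|\le Cy^2$ for
$r\le r_2$. Let $\mu(v)$ be the value of $m$ at $r=r_+(v)$. Integrating
the four equations (\ref{radial}) in turn, we obtain
\be\label{radest}
\lambda=1+O(\ep),\quad |m-\mu|\le C\alpha|r-r_+|,\quad
\rho_v=\tfrac14F'(r,\mu)+O(\ep),\quad
T_{vv}=\alpha\,b(r,\mu)+O(\alpha\ep),
\ee
and also $|\rho_v|\le C/r^2$.

Next we control $\mu$. Close to extremality the error in $T_{vv}$ exceeds
the Hawking flux, so we cannot use (\ref{mv}) directly. Instead we absorb
the second derivative in $T_{vv}$ by defining
${\cal E}=m-2\alpha\lambda\rho_v$. Using
$\lambda_v=\frac12\Box r-2\lambda\rho_v$, we find the exact relations
\be
{\cal E}_v=\alpha\left(-\tfrac12Rr_v+2\lambda\rho_v^2-\rho_v\Box r\right),
\qquad
\pt_r{\cal E}=p\left(\tfrac12f+2\alpha\lambda\rho_v/r\right).
\ee
Let $\nu=\mu-M$, which is $O(\delta^2)$ by (\ref{boot}). On $r=r_+(v)$ we
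have $f=-2\nu/r_+$, and so
\be
r_v=-\nu[1+O(\delta)],\quad R=-2+O(\delta),\quad
\rho_v=\tfrac12\kappa_++O(\ep+|\nu|),\quad
\Box r=2\kappa_++O(\ep+|\nu|).
\ee
There we also have $\pt_r{\cal E}=O(\alpha\delta)$ and
${\cal E}=\mu+O(\alpha\delta)$. The derivative along this curve is
therefore
\be
\frac{d{\cal E}}{dv}={\cal E}_v+(\dot r_+-r_v)\pt_r{\cal E}
=-\tfrac12\alpha\kappa_+^2-\alpha\nu+O(\alpha\delta|\nu|+\alpha\delta\ep).
\ee
By (\ref{hawking}) and (\ref{slow}), $z=({\cal E}-M)/\delta$ satisfies
\be
\frac{dz}{dv}=-\tfrac12\alpha z+O(\alpha\delta|z|+\alpha\ep),\qquad
z(0)=O(\alpha).
\ee
Since $\int\alpha\delta\,dv\le C$, Gronwall's inequality gives $z=O(\ep)$.
Hence $\nu=O(\ep\delta)$, and
\be\label{mass}
m=M(v)+O(\ep y)\qquad(r\le r_2).
\ee

As $\ep/y\le CL^{-2}$, this improves the second bound in (\ref{boot}), and
(\ref{radest}) improves the first. For $r\ge r_2$ we have
$|{\cal E}_v|\le C\alpha r^{-3}$ and $r_v\ge\frac18$. So $m$ stays within
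$O(\alpha)$ of its value where the ray met $r=r_2$ or $v=0$, which improves
the third. Since $\rho_v$ is bounded, the continuation criterion applies.
The solution thus exists in the outer region up to $v=V$, and obeys all of
the estimates above.

By (\ref{mass}), $f=y\,[(r-r_+)/r^2+O(\ep)]$ for $r\le r_2$. Every zero of
$f$ therefore lies at $r=r_++O(\ep)$. At such a zero
$\pt_rf=\Box r=2\kappa_++O(\ep)>0$, so there is exactly one on each
ingoing ray. This is the outer apparent horizon.

To find the flux there we compare $p$ with its static Unruh value
$\alpha\Pi$, where
\be
\Pi=\frac{4b+2\kappa_+^2}{F^2}
=\frac{r^4}{y^2}\int_0^1\xi\,\frac{r_\xi-r_-}{r_\xi^2}\,F'''(r_\xi)\,d\xi,
\qquad r_\xi=r_++\xi(r-r_+).
\ee
The first form shows that $\frac12F\Pi'+F'\Pi=\frac12F'''$. In the second,
the integral is $O(y)$ and is smooth in $r$ and $r_+$ down to extremality.
Thus $\Pi=O(1/y)$, $\Pi'=O(1/y^2)$ and $\dot\Pi=O(\alpha\delta/y^2)$ for
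$1\le r\le r_2$. With (\ref{transport}) and (\ref{mass}) this gives
${\cal D}(wp-\alpha\Pi)=O(\alpha\theta)$.

Let $\tau=\int_0^v\delta\,dv$. Since $\theta$ increases with $v$ and
$\delta\Lambda\le C$, (\ref{barrier}) gives
${\cal D}(\theta\Lambda)\ge c\theta$ and
${\cal D}(e^{-c\tau}\Lambda)\ge0$ for small $c$. By comparison,
$|wp-\alpha\Pi|\le C\alpha\Lambda(\theta+e^{-c\tau})$. For $K$ large we
have $e^{-c\tau}\le\alpha$ once $v\ge v_*$, and then
\be\label{unruh}
p=\alpha\Pi+O(\alpha\theta/y)\qquad(1\le r\le r_2).
\ee
Now $\tilde T=\lambda^2p/4\pi r^2$ and
$\Pi(r_+)=3(r_+-3r_-)/[r_+^2(r_+-r_-)]$. This proves (\ref{resA}).

\section{The Inner Horizon}

The outer region ends on the curve $\Sigma$ given by $r=1$,
$v_1\le v\le V$. It is spacelike, since $r_u$ and $r_v$ are both negative
on it. We label each outgoing ray by the time $s$ at which it crosses
$\Sigma$, and set $u=-s$ and $t=v-s$. The rest of the rectangle is then
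the triangle $v_1\le s\le v\le V$. On $\Sigma$, where $t=0$, we have
$r_u=r_v=f/2\lambda$ and $e^{2\rho}=-f/\lambda^2$. By (\ref{radest}) and
(\ref{mass}),
\be\label{sigma}
e^{2\rho}=-F(1)[1+O(\theta)],\qquad
r_u=r_v=\tfrac12F(1)+O(\theta\delta^2),\qquad
\rho_v=\tfrac14F'(1)+O(\theta\delta).
\ee

We first treat the strip $t\le5L/\kappa_-(s)$. Its future boundary
$\Gamma$ is spacelike, because $\kappa_-$ decreases with $s$. Fix a point
of the strip. Over the part of $\Sigma$ in its past, $r_+$ varies by
$O(\ep)$, so $\delta$, $\kappa_\pm$ and $\gamma$ vary by a fraction
$O(\theta)$. In the past triangle of this point we may therefore freeze
$M$ at $M(s)$ without changing (\ref{sigma}).

We compare with the classical solution of that mass, given by
$d\bar r/dt=F(\bar r)/2$, $\bar r(0)=1$ and $e^{2\bar\rho}=-F(\bar r)$.
The derivative of $\log(\bar r-r_-)$ is at most $-\delta/2$, and it equals
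$-\kappa_-+O(\bar r-r_-)$. Integrating, we find, uniformly in $\delta$,
\be\label{RN}
\bar r-r_-\asymp\delta e^{-\kappa_-t},\qquad
e^{2\bar\rho}\asymp\delta^2e^{-\kappa_-t},\qquad
2\frac{d\bar\rho}{dt}=-\kappa_-+O(\delta e^{-\kappa_-t}).
\ee
The last two relations also hold for $\bar Y=\bar\rho+\frac12\log\bar r$.

Let $\Delta(t)$ be the maximum of $|X-\bar X|/\delta+|Y-\bar Y|$ on a line
of constant $t$ in the past triangle. The right hand side of the $X$
equation in (\ref{XY}) vanishes at $X=\alpha=0$, and $\bar X=O(\delta)$.
So, while $\Delta$ is small, $X_{uv}/\delta$ and $Y_{uv}$ differ from their
classical values by at most $C\delta^2e^{-\kappa_-t}(\Delta+\theta)$.
Integrate from $\Sigma$, first in $u$ and then in $v$. This uses only the
data (\ref{sigma}), and gives
\be
\Delta(t)\le C\theta(1+\delta t)
+C\delta^2\int_0^t(t-t')\,e^{-\kappa_-t'}\left[\Delta(t')+\theta\right]dt'.
\ee
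We apply Gronwall's inequality to $\Delta/(1+\delta t)$. The kernel is
$C\delta(1+\delta t')e^{-\kappa_-t'}$, whose integral is bounded. Hence
\be\label{close}
\Delta\le C\theta(1+\delta t)\le C\theta L\le C/L .
\ee
So $\Delta$ does remain small, and the solution exists throughout the
strip. There $r=\bar r+O(\ep L)$ and $e^{2Y}\asymp\delta^2e^{-\kappa_-t}$.
Integrating (\ref{XY}) only once gives
\be\label{deriv}
r_u,\;r_v=\frac{d\bar r}{dt}+O(\theta\delta^2),\qquad
2Y_v=-\kappa_-+\zeta,\qquad
\zeta=O(\theta\delta+\delta e^{-\kappa_-t}).
\ee

These bounds do not fix the signs of $r_u$ and $r_v$ at large $t$, so we
turn to the constraints. Equation (\ref{vcon}) can be written
\be
\pt_v\left[e^{-2Y}(2X_v-\alpha\kappa_-+2\alpha\zeta)\right]
=\alpha\zeta\,\pt_ve^{-2Y}.
\ee
On $\Sigma$ the quantity in square brackets is $-1+O(\theta)$. The right
hand side integrates to $O(\alpha\theta\delta e^{-2Y}+\alpha t)$, where
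$\alpha t=O(\theta)$. The term $\alpha\zeta e^{-2Y}$ is likewise
$O(\alpha\theta\delta e^{-2Y}+\theta)$. Therefore
\be\label{Xv}
2X_v=-[1+O(\theta)]\,e^{2Y}+[1+O(\theta)]\,\alpha\kappa_- .
\ee

For the other constraint we need $T_{uu}$, and we take $s\ge v_*$. On
$\Sigma$, (\ref{unruh}) gives
$T_{uu}=\alpha[b(1)+\kappa_+^2/2]+O(\alpha\theta\delta^3)$. Since $H$ is
affine in $m$, and hence in $f$, we can write
$e^{2\rho}H=h_1e^{2\rho}+h_2r_ur_v$, with $h_1$ and $h_2$ smooth functions
of $r$ and $\alpha$. Then (\ref{cons}), (\ref{close}) and (\ref{deriv})
give
\be
\pt_v(wT_{uu})=\alpha\frac{d\,b(\bar r)}{dt}
+O\left(\alpha\theta\delta^4(1+\delta t)e^{-\kappa_-t}
+\alpha\theta^3\delta^6\right).
\ee
The error integrates across the strip to $O(\alpha\theta\delta^3)$. Also
$b(\bar r)=-\kappa_-^2/2+O(\delta^3e^{-\kappa_-t})$, because $b'=FF'''/4$.
Since $\gamma\kappa_-^2\asymp\delta^3$, we obtain
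\be\label{Tuu}
T_{uu}=-\tfrac12\alpha\gamma\kappa_-^2
\left[1+O(\theta+e^{-\kappa_-t})\right].
\ee
The same argument, starting from (\ref{radest}), gives
$T_{vv}=\alpha b(\bar r)+O(\alpha\ep)$.

We insert (\ref{Tuu}) in (\ref{con}) and use (\ref{RN}) and (\ref{close})
to find
\be
\pt_u(e^{-2\rho}r_u)=\frac{\alpha\gamma\kappa_-}{2r_-}
\left[\frac{d}{dt}e^{-2\bar\rho}
+O\left(\theta L\delta\,e^{-2\bar\rho}+\delta^{-1}\right)\right].
\ee
On $\Sigma$ we have $e^{-2\rho}r_u=-\lambda/2$, so integration gives
\be\label{ru}
2r_u=-[1+O(\ep)]\,e^{2\rho}+[1+O(\theta L)]\,\frac{\alpha\gamma\kappa_-}{r_-}.
\ee
The last terms of (\ref{Xv}) and (\ref{ru}) are the drifts of \cite{zlo},
now with self-consistent fluxes.

An ingoing ray with $v\ge2v_*$ crosses the whole strip within $s\ge v_*$,
if $K$ is large. By (\ref{Xv}), $r_v$ is negative on $\Sigma$ and positive
on $\Gamma$. At any zero,
\be\label{zero}
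e^{2Y}=\alpha\kappa_-[1+O(\theta)],\qquad e^{-\kappa_-t}\asymp\alpha/\delta,
\ee
so $r=r_-+O(\ep L)$ and $1-r\asymp\delta$. Since $f=0$ there, (\ref{curv})
gives $r\Box r=1-r^{-2}+O(\alpha)<0$, that is, $\pt_ur_v>0$. The zero is
therefore unique. This is the inner apparent horizon. Combining
(\ref{obs}), (\ref{Tuu}) and (\ref{zero}), we find
\be
\tilde T=\frac{e^{-4Y}T_{uu}}{\pi}\,[1+O(\alpha)]
=-\frac{\gamma}{2\pi\alpha}\,[1+O(\theta)],
\ee
which is (\ref{resB}).

The inverse power of $\hbar$ has a simple origin. The outgoing flux is of
order $\hbar$. The ingoing flux, also of order $\hbar$, turns the outgoing
rays around only after a blueshift of order $1/\hbar$, and this blueshift
enters $\tilde T$ squared. Scalars evaluated on the horizon do not show
the effect. There $R$ has its classical value up to $O(\ep L)$, by
(\ref{curv}), and
$T_{ab}T^{ab}=8e^{-4\rho}T_{uu}T_{vv}+\frac12\alpha^2R^2$ is $O(1)$.

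\section{Solutions Behind the Inner Horizon}

It remains to treat the future of $\Gamma$. On $\Gamma$ we have
$e^{2Y}\asymp\delta^2\alpha^5$ and $r=r_-(s)+O(\ep L)$. By (\ref{deriv}),
(\ref{Xv}) and (\ref{ru}) we also have there
\be\label{frozen}
2X_v=\alpha\kappa_-(v)+O(\alpha\ep),\qquad
2Y_v=-\kappa_-(v)+O(\ep),\qquad
X_u\asymp\alpha\,\delta(s)^2 ,
\ee
the last for $s\ge v_*$.

We again argue by continuity. Suppose that beyond $\Gamma$, up to some
time, $e^{2Y}\le\alpha^4$ and
$\frac12r_-(\bar M)\le r\le r_+(\bar M)^3+1$. Then $X_{uv}$ and $Y_{uv}$
are $O(\alpha^4)$. Every null ray in this region has coordinate length at
most $V$. So $X_v$ and $Y_v$ change by $O(\alpha^3L)$ along ingoing rays,
and $X_u$ changes by $O(\alpha^3L)$ along outgoing rays. This is much
smaller than both $\alpha\ep$ and $\alpha\delta^2\ge\alpha^3L^6$. Hence
(\ref{frozen}) holds beyond $\Gamma$ as well.

In particular $Y_v<0$, so $e^{2Y}\le C\alpha^5$, which improves the first
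assumption. From (\ref{hawking}) and $\kappa_-=r_+^4\kappa_+$ we get
$\alpha\kappa_-=-2r_+^5\dot r_+$, so that
$\alpha\int_s^v\kappa_-\,dv'={\cal A}$. The strip contributes $O(\ep)$ to
this integral. Integrating (\ref{frozen}) in $v$ and using
$V\le CL/\alpha$, we find
\be\label{late}
r^2=r_-(s)^2+{\cal A}+O(\ep L),\qquad
-2\rho=\frac{\cal A}{\alpha}+O(L^2).
\ee
This improves the second assumption, and the solution exists on the whole
rectangle. Since $X_v>0$ beyond $\Gamma$, there is no further zero of
$r_v$.

By (\ref{RN}) and (\ref{close}), (\ref{late}) also holds in the part
$3L\le\kappa_-t\le5L$ of the strip. For $s\ge v_*$ and
$\kappa_-(s)t\ge3L$, equations (\ref{Xv}), (\ref{ru}) and (\ref{frozen})
give $r_v\asymp\alpha\delta(v)$ and $r_u\asymp\alpha\delta(s)^2$. Both are
positive, so the spheres are anti-trapped. Moreover
$-f=4e^{-2\rho}r_ur_v\ge cL^3$, so (\ref{curv}) gives
\be\label{Rlate}
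R\asymp-f\asymp\alpha^2\,\delta(s)^2\,\delta(v)\,e^{-2\rho}.
\ee
The logarithm of the prefactor is $O(L)$. With (\ref{late}) this proves
(\ref{resC}), and completes the proof of the statements in the
Introduction.

The semiclassical approximation with $N$ fields requires curvatures small
compared with $1/\alpha$. Within the strip, (\ref{Rlate}) reads
$R\asymp\alpha^2\delta\,e^{\kappa_-t}$. On the ray $s=v_*$, at
$\kappa_-t=4L$, we therefore have
\be\label{cutoff}
R\ge\frac{cL^3}{\alpha},\qquad r=r_-+O(\ep L),\qquad v\le2v_* .
\ee
By this time the black hole has lost only a fraction
$O(\ep/\delta_0)\le O(L^{-2})$ of its excess mass.

At the end of the evolution, the same ray has
\be
\log R=\frac{r_+(0)^6-1}{3\alpha}+O(L^3).
\ee
For $\alpha L^3\ll\delta_0\ll1$ the right hand side is $24\,\Delta S/N$ at
leading order, where $\Delta S\simeq2\pi\delta_0/\hbar$ is the initial
entropy above extremality. At $v=V$, (\ref{late}) also gives
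$r=1+O(\delta_0^2+\alpha L^3)$ for the rays beyond $\Gamma$. This is the
accumulation at the extremal radius predicted in \cite{jacobson}.

\section{Conclusion}

We have constructed the evaporating charged black hole for weak
back-reaction, with controlled errors. Outside and on the outer apparent
horizon, the smooth decay reported in \cite{dl1} holds in the full
asymptotically flat model. Both apparent horizons follow the Hawking law
(\ref{hawking}). Trapped spheres persist until at least
$V\ge cQ^3/N\hbar$, so in this model the lifetime is at least cubic in the
radius, and the rapid evaporation from within conjectured in \cite{bbcg}
does not occur.

In the interior, the conclusion of \cite{dl1,dl2} does not extend to large
black holes in the full model. The near-horizon truncation replaces $F$ by
a parabola. Then $F'''=0$ and $\kappa_+=\kappa_-$, so (\ref{transport}) has
no source and there is no outgoing flux to amplify. The omitted flux is
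smaller than the Hawking flux by a factor $\gamma\simeq8\delta$, but it is
blueshifted exponentially. The numerical results of \cite{dl2} were
obtained with back-reaction of order one, outside the regime treated here.
For a near-extremal black hole the density (\ref{resB}) on the inner
horizon is below the cutoff by the same factor $\gamma$, in qualitative
agreement with the estimate of \cite{jacobson}. The breakdown
(\ref{cutoff}) occurs just behind that horizon, within a logarithmic number
of thermal times.

The result has several limits. The threshold on $\alpha$ is shown to exist
but is not evaluated. The final stage $\delta<\alpha L^3$ is not covered,
so we do not decide whether the two horizons merge in finite time. By the
criterion of \cite{preskill}, the thermal description itself ends at
$\delta\sim\alpha/N$. Once $R$ exceeds the cutoff, (\ref{resC}) describes
the solution of the semiclassical equations and need not describe the
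physical black hole. Neither apparent horizon lies in the future of the
region where (\ref{resC}) applies. Finally, the Polyakov model omits
backscattering and higher angular momenta, and the full four-dimensional
fluxes at the inner horizon can have either sign \cite{zlo}. Extending the
present estimates to those fluxes remains an open problem.

\end{document}
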